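\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Converse of the mean value property for the heat equation --\\ One heat sphere per point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random walk on heat balls uses the mean value formula of the heat equation with a single radius at each point. We determine when this much information forces the equation. In every space dimension $d\ge2$, a bounded continuous function which equals its mean over one heat sphere at each point solves the heat equation. Nothing is assumed about the regularity of the radius, the domain or the boundary behaviour. For $d=1$ the statement is false. The proof rests on an intersection estimate for heat spheres and on the fact that the speed of a piece of heat sphere determines its Fourier support.
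\end{abstract}

\section{Introduction}
This paper concerns the \emph{temperatures} in an open set $\Omega\subset\,]0,\infty[\times\R^d$, that is, the $\mathcal C^{1,2}$ solutions of $\partial_th=\Delta_xh$. A number $\alpha>0$ is \emph{admissible} at $(t,x)$ if
\begin{equation}\label{eq:adm}
[t-\alpha,t]\times\overline{B}\big(x,\sqrt{2d\alpha/e}\big)\subset\Omega .
\end{equation}
For such an $\alpha$, every temperature satisfies
\begin{equation}\label{eq:mv}
h(t,x)=\E\big[h\big(t-\alpha R,\ x+2\sqrt\alpha\,\psi_d(R)\Theta\big)\big],\qquad \psi_d(s)=\sqrt{s\log(s^{-d/2})}.
\end{equation}
Here $R$ has density $\psi_d(s)^d/(s\Gamma(d/2))$ on $]0,1[$, and $\Theta$ is independent of $R$ and uniform on the unit sphere. The right side is a mean over a \emph{heat sphere}, a level surface of the heat kernel. Such means go back to Pini and to Fulks \cite{Fulks}.

Deaconu and Herrmann \cite{DH} derive \eqref{eq:mv} from a Brownian exit problem and prove a converse: for $d>4$, a bounded function satisfying \eqref{eq:mv} for \emph{all} admissible $\alpha$ is a temperature. They then solve the Initial-Boundary Value Problem with the following parabolic version of Muller's walk on spheres \cite{Muller}, taking $\alpha$ as large as possible.

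\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Data:} one radius $\alpha(t,x)$ for each point, and a starting point $(T_0,X_0)$.\\
{\bf Step $n$:} with $\alpha=\alpha(T_n,X_n)$ and a fresh copy of $(R,\Theta)$, set
\[T_{n+1}=T_n-\alpha R,\qquad X_{n+1}=X_n+2\sqrt\alpha\,\psi_d(R)\Theta .\]}}
\medskip

This walk sees only \emph{one} heat sphere at each point. Is that enough to recover the equation?

For Laplace's equation the question has a long history, surveyed in \cite{Kuz}. Volterra and Kellogg \cite{Kellogg} treated functions which are continuous up to the boundary. Littlewood \cite{Littlewood} asked what happens for bounded continuous functions in the open disc. For means over solid balls, one radius is enough: after probabilistic work of Baxter \cite{Baxter} and Veech \cite{Veech}, this was proved by Hansen and Nadirashvili \cite{HN93}. The same authors showed that one circle is not enough in the disc \cite{HN94,Hansen}. For heat spheres, we know of no earlier result which allows an arbitrary radius and makes no assumption at the boundary. We answer the question in every dimension.

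\begin{thm}[Converse result]\label{thm:main}
Let $d\ge2$ and let $h$ be bounded and continuous on $\Omega$. If at each point of $\Omega$ the equality \eqref{eq:mv} holds for at least one admissible $\alpha$, then $h$ is a temperature.
\end{thm}

This follows from a description of the bounded invariant functions of the walk.

\begin{thm}[Invariance result]\label{thm:walk}
Let $d\ge2$. Let $\alpha$ be a Borel function on $\Omega$, bounded away from $0$ on compact sets, such that the interior of the cylinder in \eqref{eq:adm} always lies in $\Omega$. Every bounded Borel function satisfying \eqref{eq:mv} at each point, with $\alpha=\alpha(t,x)$, is a temperature.
\end{thm}

\begin{thm}[Counterexample]\label{thm:counter}
Let $d=1$ and $\Omega=\,]0,T[\times I$, where $I$ is an open interval. There is a $\mathcal C^{1,2}$ function $h:\Omega\to[0,1]$ which satisfies \eqref{eq:mv} at each point for some admissible $\alpha$ and is not a temperature.
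\end{thm}

In particular, over a planar domain one heat sphere is enough, although one circle is not. Theorem \ref{thm:main} also gives the one-radius theorem for Watson's means over solid heat balls \cite{Watson} when $d\ge2$. Indeed such a mean is an average of the means \eqref{eq:mv}, and so it equals one of them. The indicator of $\{t\le t_0\}$ shows that continuity cannot be dropped in Theorem \ref{thm:main}, nor the lower bound on $\alpha$ in Theorem \ref{thm:walk}.

As in \cite{Veech}, we aim at a zero-one law. If it fails, two walks carried by the same Brownian path stay in disjoint sets $A$ and $B$. We show that their heat spheres must cross, so that $A$ and $B$ are finely mixed somewhere. A piece of heat sphere which avoids $B$ in such a place uses up Fourier energy of $1_B$ in a cone determined by its speed. Different scales have different speeds, so only few scales can do this. Both walks must then take much smaller steps, and the same situation reappears at a smaller scale. This descent cannot go on forever. The use of pairwise intersections follows work on unions of Euclidean spheres, see \cite{Mitsis}, and the Fourier splitting is in the spirit of Stein \cite{Stein}. The counterexample adapts the idea of \cite{HN94,Hansen} of confining walks to successive generations of thin sets.

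Section \ref{sec:L2} contains the $L^2$ estimates and Section \ref{sec:two} studies limits of two walks in disjoint sets. The positive results are proved in Section \ref{sec:conv} and the counterexample is built in Section \ref{sec:one}. Two lemmas on Brownian paths are postponed to the Appendix.

\section{Heat spheres and their superpositions}\label{sec:L2}
From now on time is reversed. All open sets $\Omega$ are bounded above in time, and we look for \emph{reverse temperatures}, the solutions of $\partial_th+\Delta h=0$. Except in Section \ref{sec:one}, we assume $d\ge2$.

For $p=(t_p,x_p)$, we write $|p|$ for the Euclidean norm, $\|p\|=\max(|t_p|^{1/2},|x_p|)$, and $Q(p,r)=\{q:\|q-p\|<r\}$. The space-time Brownian motion is $Z_s=Z_0+(s,\sqrt2W_s)$. We set $H=\partial_t-\Delta$ and $\Phi(s,y)=(4\pi s)^{-d/2}e^{-|y|^2/4s}1_{s>0}$. The mass of a measure $\nu$ is $|\nu|$. The positive constants $c,C$ may change from line to line.

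The \emph{heat ball} $\beta=(p,r)$, with apex $p$ and radius $r=\sqrt\alpha$, is the set $\{\Phi(\cdot-p)>(4\pi r^2)^{-d/2}\}$. Its slice of \emph{age} $s\in\,]0,r^2[$, at time $t_p+s$, is the ball of centre $x_p$ and radius $(2ds\log(r^2/s))^{1/2}$. The widest slice has age $r^2/e$ and radius $c_0r$, where $c_0=\sqrt{2d/e}$; its boundary is the \emph{equator}. The \emph{cylinder} of $\beta$ is $]t_p,t_p+r^2[\times B(x_p,c_0r)$. Started at $p$, the process $Z$ leaves $\beta$ with the law $\sigma_\beta$ which defines the mean \eqref{eq:mv}, see \cite{DH}. Its occupation density until then is
\[
g_\beta=\big(\Phi(\cdot-p)-(4\pi r^2)^{-d/2}\big)^+,\qquad Hg_\beta=\delta_p-\sigma_\beta,\qquad \int g_\beta=\E[R]\,r^2 .
\]

\subsection{Intersection of two heat spheres}
Fix $N>1$ and $b\in[0,N]$. A \emph{zone} with apex $p$ is a measure
\[
\chi(s)\dd s\otimes\big(\text{uniform law on }\{t_p+s\}\times\partial B(x_p,\rho(s))\big),\qquad \rho(s)^2=s(a-b\log s),
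\]
where $|a|\le N$, and $\chi$ is continuous, takes values in $[0,N]$ and vanishes outside the interval $\{s\in[1/N,N]:\rho(s)^2\ge N^{-2}\}$.

Consider two zones with the same $b$, with apexes $p,\tilde p$ such that $\ell=|x_p-x_{\tilde p}|>0$. We view $\rho,\tilde\rho,\chi,\tilde\chi$ as functions of the absolute time. The slices \emph{cross} when $|\rho-\tilde\rho|<\ell<\rho+\tilde\rho$. Set
\begin{equation}\label{eq:K}
K=c_d\int_{\text{crossing times}}\chi\tilde\chi\,\frac{\Lambda^{(d-3)/2}}{(\ell\rho\tilde\rho)^{d-2}}\dd t,\qquad
\Lambda=\big(\ell^2-(\rho-\tilde\rho)^2\big)\big((\rho+\tilde\rho)^2-\ell^2\big).
\end{equation}
By the classical formula for the convolution of two uniform spherical laws, for the right constant $c_d$ this function of $\tilde p-p$ is the density of the convolution of the first zone with the reflection of the second, both moved to the origin. It is lower semicontinuous on $\{\ell>0\}$ and has bounded support.

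\begin{lemma}\label{lem:K}
We have $K\le C/|p-\tilde p|$, where $C$ depends only on $d$ and $N$.
\end{lemma}
\begin{proof}
Differentiating $\rho^2$ twice gives
\begin{equation}\label{eq:ode}
\frac{\rho}{2s}=\rho'+\frac b{2\rho},\qquad \rho''=\Psi(\rho,\rho'),\qquad \Psi(\rho,v)=-\frac{v^2}\rho-\frac{bv}{\rho^2}-\frac{b^2}{2\rho^3}.
\end{equation}
The first identity shows that $|\rho'|+b\ge c$. Moreover
\[
-\rho\Psi=\Big(v+\frac b{2\rho}\Big)^2+\frac{b^2}{4\rho^2},\qquad
\rho^2\partial_\rho\Psi=\Big(v+\frac b\rho\Big)^2+\frac{b^2}{2\rho^2}.
\]
Hence $\rho'',\tilde\rho''\le-c$ on the common time interval, and $\eta=\rho-\tilde\rho$ satisfies $\eta''=a_1\eta+a_2\eta'$ with $c\le a_1\le C$ and $|a_2|\le C$.

We have $\Lambda\le C\ell^2$, and the two factors of $\Lambda$ add up to $4\rho\tilde\rho\ge c$. Since $d\ge2$,
\[
K\le C\int_{\rho+\tilde\rho>\ell}\frac{\dd t}{\sqrt{\rho+\tilde\rho-\ell}}+C\int_{|\eta|<\ell}\frac{\dd t}{\sqrt{\ell^2-\eta^2}}=:CI_1+CI_2 .
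\]
The function $y=\rho+\tilde\rho-\ell$ is uniformly concave, so $y'^2\ge c(\max y-y)$. Taking $y$ as the variable gives $I_1\le C$.

For $I_2$, a change of time with bounded distortion removes $a_2$. Then $|\eta|$ is convex. Let $m$ and $v$ be the values of $|\eta|$ and $|\eta'|$ at a point where $|\eta|$ is minimal. We may assume $m<\ell$. On both sides of that point, $\eta'^2\ge v^2+c(\eta^2-m^2)$. The term $v^2$ gives $I_2\le C/v$. Treating $\{|\eta|\le\ell/2\}$ separately, the other term gives
\[
I_2\le\frac C\ell+\frac C\ell\int_m^\ell\frac{\dd y}{\sqrt{(\ell-y)(y-m)}}\le\frac C\ell .
\]
Finally the first identity in \eqref{eq:ode} expresses the age as a Lipschitz function of $(\rho,\rho')$. Thus $|t_p-t_{\tilde p}|\le C(m+v)$, and $|p-\tilde p|\le C\max(\ell,v)$.
\end{proof}

\subsection{$L^2$ estimates}
For $0\le\chi\in\mathcal C_c(]0,1[)$, let $\sigma^\chi_\beta$ be $\sigma_\beta$ weighted by $\chi(\text{age}/r^2)$. We also need pieces of heat spheres which may be very close to the apex. For $\tau>0$ and $L\ge2$, the \emph{class} $(\tau,L)$ consists of the balls such that $L\le\log(r^2/\tau)\le2L$. Fix a smooth probability density $\chi_0$ with compact support in $]1,2[$. The \emph{collar} $\omega_\beta$ of a ball of this class is the probability measure on its boundary which is uniform on the slices and whose age has density $\tau^{-1}\chi_0(s/\tau)$. Note that
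\begin{equation}\label{eq:dom}
\omega_\beta\le C(L)\,\sigma_\beta .
\end{equation}
The \emph{normalized coordinates} of the class are $(s/\tau,\ y/\sqrt{2d\tau L})$.

\begin{proposition}\label{prop:L2}
Let $\nu$ be a measure on heat balls, finite in (a) and (b).
\begin{enumerate}
\item[(a)] Suppose that the radii lie in a fixed compact subset of $]0,\infty[$ and $\int g_\beta\dd\nu\le M$ a.e. Then $\|\int\sigma_\beta^\chi\dd\nu\|_2^2\le CM|\nu|$, and the balls with apex on a given line are $\nu$-negligible.
\item[(b)] Suppose that $\nu$ is carried by the class $(\tau,L)$ and $\int g_\beta1_{\{\mathrm{age}\le\tau\}}\dd\nu\le M$ a.e. Then $\|\int\omega_\beta\dd\nu\|_2^2\le CM|\nu|/\tau$.
\item[(c)] For each class there is a Fourier multiplier $\Pi$, whose symbol is even, takes values in $[0,1]$ and is supported in the cone
\[
c\sqrt{L/\tau}\,|\xi|\le|\xi_0|\le C\sqrt{L/\tau}\,|\xi| ,
\]
such that the functions $\omega_\beta-\Pi\omega_\beta$ have integral $1$ and, in normalized coordinates centred at the apex, lie in a fixed bounded subset of the Schwartz space. Here $(\xi_0,\xi)$ is dual to $(t,x)$.
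\item[(d)] Assign each ball to one of the classes $(e^{-2k},2)$, $k\in\mathbb Z$, which contains it. If $\int g_\beta\dd\nu\le M$ a.e., then $\|\int r^2\omega_\beta\dd\nu\|_2^2\le CM\int r^2\dd\nu$.
\end{enumerate}
In (b), (c) and (d) the constants depend only on $d$.
\end{proposition}
\begin{proof}
\emph{Step 1. Comparison of two energies.} Let $\bar\nu$ be the image of $\nu$ by the apex map. For $0<\kappa\le1$, the Fourier transform of $E_\kappa(s,y)=e^{-s}\Phi(\kappa s,y)$ has real part
\[
\frac{1+\kappa|\xi|^2}{(1+\kappa|\xi|^2)^2+\xi_0^2}\ge\frac1{1+|\xi|^2+\xi_0^2}.
\]
The right side is the transform of the Bessel kernel of $\R^{d+1}$. This kernel is positive, and it is at least $c/|p|$ on bounded sets because $d\ge2$. After mollifying $\bar\nu$, Plancherel's theorem and Fatou's lemma give
\begin{equation}\label{eq:energy}
\iint_{|p-\tilde p|\le C}\frac{\dd\bar\nu(p)\dd\bar\nu(\tilde p)}{|p-\tilde p|}\le C'\|E_\kappa*\bar\nu\|_\infty|\nu| .
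\end{equation}
The bound of Lemma \ref{lem:K} survives radial mollification, since $1/|p|$ is superharmonic in $\R^{d+1}$. So the right side of \eqref{eq:energy} also bounds, up to a constant, the squared $L^2$ norm of any superposition of zones with common $b,N$ and apexes distributed as $\bar\nu$.

\emph{Step 2. Proof of (a) and (b).} Suppose that $r^2\ge e^2\tau$ for all balls and that $\int g_\beta1_{\{\mathrm{age}\le\tau\}}\dd\nu\le M$. We have $g_\beta\ge c\tau^{-d/2}$ at ages in $[\tau/2,\tau]$ within distance $c\sqrt\tau$ of the axis. Hence $\bar\nu(Q(q,\sqrt\tau))\le CM\tau^{d/2}$ for every $q$. Using $\Phi(\cdot-p)\le g_\beta+\tau^{-d/2}$ in $Q(p,\sqrt\tau)$, and the decay of the kernel elsewhere, we get
\[
\|(e^{-s/\tau}\Phi)*\bar\nu\|_\infty\le CM .
\]
For (a), dilate so that all radii exceed $e$ and take $\tau=\kappa=1$, $b=2d$. The last assertion of (a) holds because a nonzero measure on a line has infinite energy in \eqref{eq:energy}.

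For (b), the collars become zones in normalized coordinates, with $a\in[1,2]$, $b=1/L$ and $s\in[1,2]$. If $J$ is the Jacobian of these coordinates, $e^{-s/\tau}\Phi$ becomes $(\tau/J)E_\kappa$ with $\kappa=1/(2dL)$. Step 1 gives the bound $CMJ|\nu|/\tau$, and returning to the original coordinates divides it by $J$.

\emph{Step 3. Proof of (c).} In normalized coordinates, $(\rho^2)'=a-b-b\log s\ge(1-\log2)/2$, so that $c_1\le\rho'\le C_1$. The normals to the collar therefore satisfy $c_1|\xi|\le|\xi_0|\le C_1|\xi|$. Outside a wider cone, $\hat\omega_\beta$ and its derivatives decay rapidly by non-stationary phase, uniformly in $a$ and $b$. Take a smooth symbol of order zero which vanishes near $0$, equals $1$ on this wider cone outside the unit ball, and is supported in a still wider cone.

\emph{Step 4. Proof of (d).} The cones of these classes have bounded overlap. By (b), the terms $r^2\Pi\omega_\beta$ therefore contribute at most $CM\int r^2\dd\nu$ to the squared norm. Let $\mathcal M$ be the parabolic maximal operator. For $f\ge0$, (c) gives $r^2\langle|\omega_\beta-\Pi\omega_\beta|,f\rangle\le C\langle g_\beta,\mathcal Mf\rangle$. By duality the remaining terms contribute at most $C\|\int g_\beta\dd\nu\|_2^2\le CM\int r^2\dd\nu$.
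\end{proof}

\section{Two random walks in disjoint sets}\label{sec:two}
Let $r^*(p)$ be the largest $r$ such that the cylinder of $(p,r)$ lies in $\Omega$. A \emph{radius function} is a Borel function $r\le r^*$ on $\Omega$ which is bounded away from $0$ on compact sets. We embed the walk in $Z$. A \emph{step} begins at a point $p$ and lasts until $Z$ leaves the ball $(p,r(p))$. The exit point is a \emph{renewal}, at which the next step begins. Because of the lower bound on $r$, the renewal times increase a.s.\ to the exit time $\zeta$ from $\Omega$. We allow a walk to start in the middle of a step.

Fix $t_0<t_1<t_2$. For each $j\ge1$, consider an open set $\Omega_j$, a radius function, two disjoint Borel sets $A_j,B_j$, and two walks, called the $A$-walk and the $B$-walk. A step of the $A$-walk \emph{fails} if it ends outside $A_j$, and the steps after the first failure are ignored. The same convention applies to $B$. We assume, for both walks:
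\begin{itemize}
\item[(A1)] the starting point converges to a point whose time is less than $t_0$;
\item[(A2)] for some $\varepsilon_j\to0$, we have $\sup_j\E\sum(\varepsilon_j^{-1}1_{\text{fail}}+r1_{r\ge1})<\infty$, the sum being over the steps which begin before $t_2$.
\end{itemize}

If the first renewal after $t_0$ occurs before $t_1$, the steps which begin in $]t_0,t_2[$ are \emph{counted}. Otherwise no step is counted. Let $\mu_j$ be the mean measure of the balls of the counted steps. The function $u_j=\int g_\beta\dd\mu_j$ is the occupation density of $Z$ during these steps. By (A1), $u_j\le M$ for large $j$, with $M$ independent of $j$.

The quantity $\min(r,1)^2$ is comparable to the mean of the duration of the step truncated at $1$. With (A2), this shows that the measures $\min(r,1)^2\mu_j$ are bounded and tight on $\R^{d+1}\times[0,\infty[$. We pass to a subsequence along which they converge. The limit is $\min(r,1)^2\mu$ on $\{r>0\}$ and $w/\E[R]$ on $\{r=0\}$, which defines $\mu$ and $w$. For all but countably many $\lambda$, and for $\lambda=\infty$, we have
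\[
\int_{r\le\lambda}g_\beta\dd\mu_j\longrightarrow u_\lambda:=w+\int_{r\le\lambda}g_\beta\dd\mu\qquad\text{weakly$^*$ in }L^\infty .
\]
Thus $w$ is a bounded function, which records the time spent in infinitesimal steps, and $u_\lambda\downarrow w$ as $\lambda\downarrow0$.

We may also assume that the sets $\Omega_j^c$ converge locally in the Hausdorff sense. Let $V$ be the part of $\{t<t_2\}$ outside the limit. Before $t_2$, the cylinder of $\mu$-a.e.\ ball lies in $V$. In $\{t<t_2\}$, Dynkin's formula shows that $Hu_j$ is the law of the first counted apex minus the law of the point where the walk fails or leaves $\Omega_j$. Therefore
\begin{equation}\label{eq:H}
Hu_\lambda\text{ is a finite measure in }\{t<t_2\},\qquad Hu_\infty=0\text{ in }V\cap\{t>t_1\}.
\end{equation}
A ball is \emph{late} if $t_p>t_1$, and we set $u^+=w1_{t>t_1}+\int_{\text{late}}g_\beta\dd\mu$. The letters $A$ and $B$ distinguish the objects attached to the two walks. Our last assumption is:
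\begin{itemize}
\item[(A3)] $u_A^+u_B^+>0$ on a subset of $V$ of positive measure.
\end{itemize}

\begin{proposition}\label{prop:limit}
Under (A1)--(A3), $w_Aw_B>0$ on a subset of $V$ of positive measure.
\end{proposition}

Let $\theta_A,\theta_B$ be weak$^*$ limits of $1_{A_j},1_{B_j}$ along a further subsequence. Take $\psi\in\mathcal C_c(\R^{d+1}\times]0,\infty[)$ and $\chi\in\mathcal C_c(]0,1[)$ with values in $[0,1]$. By Proposition \ref{prop:L2}(a),
\begin{equation}\label{eq:phi}
\phi_j:=\int\psi(\beta)\sigma_\beta^\chi\dd\mu_j^A\longrightarrow\phi:=\int\psi(\beta)\sigma_\beta^\chi\dd\mu^A\qquad\text{weakly in }L^2 .
\end{equation}
In particular $\int\sigma_\beta\dd\mu^A$ is absolutely continuous. Let $P_A$ be the set where its density is positive. Then $P_A\cap\{t<t_2\}\subset V$ up to a null set. Put $\Sigma_A=P_A\cup\{w_A>0\}$, and define $P_B,\Sigma_B$ likewise. Proposition \ref{prop:limit} follows at once from the next three lemmas and their versions with $A$ and $B$ exchanged.

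\begin{lemma}\label{lem:dens}
$\theta_A>0$ a.e.\ on $\Sigma_A$.
\end{lemma}
\begin{proof}
By (A2), the integral of $\phi_j$ over $A_j^c$ tends to $0$. For a bounded set $F$, the Cauchy--Schwarz inequality gives $\int_F\phi\le C(\int_F\theta_A)^{1/2}$. So $\phi=0$ a.e.\ on $\{\theta_A=0\}$. By \eqref{eq:dom} and Proposition \ref{prop:L2}(d), the same argument applies to $\int_{r\le1}r^2\omega_\beta\dd\mu_j^A$, whose weak limits are at least $w_A$.
\end{proof}

\begin{lemma}\label{lem:cross}
$\Sigma_A\cap\Sigma_B\cap V$ has positive measure.
\end{lemma}
\begin{proof}
Suppose that this set is null. In this proof all balls are cut at time $t_2$.

\emph{Step 1. No crossing.} Consider the scalar product of two functions as in \eqref{eq:phi}, one for $A$ and one for $B$, with a continuous cutoff supported in $\{t<t_2\}$. It is zero. By mollification and Fatou's lemma, it is at least the integral of the corresponding kernel \eqref{eq:K}. So for $\mu^A\otimes\mu^B$-a.e.\ pair $(\beta,\gamma)$ no two slices cross. Also $\ell>0$ for a.e.\ pair, by Proposition \ref{prop:L2}(a). The conditions $\rho+\tilde\rho\le\ell$, $\rho-\tilde\rho\ge\ell$ and $\tilde\rho-\rho\ge\ell$ are closed and mutually exclusive, so one of them holds on the whole common time interval. Hence $\beta$ and $\gamma$ are disjoint or nested.

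\emph{Step 2. Traces.} If $u$ is bounded and $Hu$ is a finite measure, then $\nabla_xu\in L^2_{\rm loc}$, as one sees by mollifying and multiplying the equation by $u$. For a.e.\ $t$, the trace of $u(t,\cdot)$ on any sphere is then given by $\bar u$, the upper limit of the averages over small spatial balls. By \eqref{eq:H} this applies to $u^B_\lambda$. Set $\bar w_B=\inf_n\bar u^B_{1/n}$, which equals $w_B$ a.e. Since $w_B=0$ a.e.\ on $P_A\cap V$, for $\mu^A$-a.e.\ $\beta$ we have $\bar w_B=0$ $\sigma_\beta$-a.e.

\emph{Step 3. Maximum principle.} Fix a late ball $\beta$ for which the conclusions of both steps hold, and set
\[
v=w_B+\int_{\gamma\subset\beta}g_\gamma\dd\mu^B(\gamma).
\]
In $\beta$ we have $v=u^B_\infty-\int_{\gamma\supset\beta}g_\gamma\dd\mu^B$, so that $Hv=0$ there by \eqref{eq:H}. Also
\[
0\le v\le u^B_\lambda+\int_{\gamma\subset\beta,\ r>\lambda}g_\gamma\dd\mu^B .
\]
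Step 2 applies to the last integral. It vanishes outside $\beta$, so its trace is zero.

Take $q\in\beta$, of age $s_1$, and $s_0\in\,]0,s_1[$. Let $D_\eta$ be the part of $\beta$ between the ages $s_0$ and $s_1$, with all slices shrunk by the factor $1-\eta$. Letting $\eta\to0$ and then $\lambda\to0$ above, we see that the integral of $v$ over the lateral boundary of $D_\eta$ tends to $0$. These domains are uniformly smooth, so their lateral Poisson kernels at $q$ are uniformly bounded. On the initial slice the kernel is at most $\Phi$. Hence $v(q)\le CM(s_1-s_0)^{-d/2}\rho(s_0)^d$, and letting $s_0\to0$ gives $v=0$ in $\beta$.

So a.e.\ late $A$-ball contains neither mass of $w_B$ nor a set of $B$-balls of positive measure. The same holds with $A$ and $B$ exchanged. Together with Step 1 and the equality $w_Aw_B=0$ in $V$, this contradicts (A3).
\end{proof}

\begin{lemma}\label{lem:small}
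$w_A>0$ a.e.\ on $P_A\cap\{\theta_B>0\}\cap V$.
\end{lemma}
\begin{proof}
Otherwise there are a compact set $F\subset V$ of positive measure, a number $\theta>0$ and a function $\phi$ as in \eqref{eq:phi}, such that $w_A=0$, $\theta_B\ge\theta$ and $\phi>0$ on $F$. The strong differentiation theorem \cite{JMZ} states that, for a bounded function $f$ and a.e.\ $z$, the averages of $|f-f(z)|$ over axis-parallel rectangles containing $z$ tend to $0$ with the diameter. By Egorov's theorem we may assume that this holds for $f=\theta_B$ uniformly in $z\in F$.

\emph{Step 1. Restarting the walk in $F$.} Let $\pi_j=1_F\min(\phi_j,N)/N$. Since $\phi_j$ is bounded in $L^2$, we can fix $N\ge1$ such that $\int\pi_j\ge c_1>0$ for large $j$. Start the $A$-walk with the measure $\pi_j1_{A_j}$. For small $T$, let $\mu_j'$ be the mean measure of its steps which begin within time $T$ of the start.

A step which contributes to $\phi_j$ has a duration bounded below, so a path contains at most $N_0$ such steps, with $N_0$ independent of $j$ and $T$. Since $\pi_j\le\phi_j$, the Markov property gives
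\begin{equation}\label{eq:sub}
\mu_j'\le N_0\,\mu_j^A .
\end{equation}
The first $\tau$ time units of these steps are disjoint intervals within time $T+\tau$ of the start. Since $\pi_j\le1$,
\begin{equation}\label{eq:load}
\int g_\beta1_{\{\mathrm{age}\le\tau\}}\dd\mu_j'\le T+\tau .
\end{equation}
Finally $\int_F\mathbb P_q(Z_s\notin F)\dd q\to0$ as $s\to0$, the set $F$ is compact in $V$, and failures are negligible. So for small $T$ and large $j$,
\begin{equation}\label{eq:time}
\text{the mean time spent in $F$ during these steps, within time $T$, is at least $c_1T/2$.}
\end{equation}

\emph{Step 2. The steps of one class.} Let $U$ be a bounded neighbourhood of $F$ and $f_j=1_{B_j\cap U}$. We use the classes $(e^{-2k},2)$ and $(e^{-2k},4k/3)$, $k\ge2$. Along a subsequence, $\mathcal E(\tau,L)=\lim_j\|\Pi f_j\|_2^2$ exists for each of them. In each family the cones have bounded overlap, so
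\begin{equation}\label{eq:sum}
\sum_k\mathcal E(e^{-2k},2)+\sum_k\mathcal E(e^{-2k},4k/3)<\infty .
\end{equation}

Fix one of these classes. Let $\nu_j$ be the restriction of $\mu_j'$ to the balls of the class which meet $F$ at an age at most $e^4\tau$. In normalized coordinates, their apexes lie at bounded distance from $F$. By Proposition \ref{prop:L2}(c) and the choice of $F$, we have $\langle\omega_\beta-\Pi\omega_\beta,\theta_B1_U\rangle\ge3\theta/4$ for these balls, as soon as $k$ exceeds a bound independent of $T$. The functions $\omega_\beta-\Pi\omega_\beta$ form a relatively compact subset of $L^1$. So for large $j$, all of them satisfy $\langle\omega_\beta-\Pi\omega_\beta,f_j\rangle\ge\theta/2$.

On the other hand, $\int\langle\omega_\beta,f_j\rangle\dd\nu_j\to0$ by \eqref{eq:dom}, \eqref{eq:sub} and (A2). Proposition \ref{prop:L2}(b) and \eqref{eq:load} now give
\[
\frac\theta2|\nu_j|-o(1)\le\Big|\Big\langle\int\omega_\beta\dd\nu_j,\Pi f_j\Big\rangle\Big|\le C\Big(\frac{T+\tau}\tau|\nu_j|\Big)^{1/2}\|\Pi f_j\|_2 ,
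\]
and therefore
\begin{equation}\label{eq:class}
\limsup_j\ \min(T,\tau)\,|\nu_j|\le C\theta^{-2}\,T\,\mathcal E(\tau,L).
\end{equation}

\emph{Step 3. Summation.} We split the time in \eqref{eq:time} according to the radius of the step, with thresholds $\lambda<\lambda_0<\lambda_1$, and let $j\to\infty$.
\begin{itemize}
\item The radii in $]\lambda,\lambda_0]$ are covered by finitely many classes $(e^{-2k},2)$. By \eqref{eq:class} they contribute at most $C\theta^{-2}T$ times a tail of the series \eqref{eq:sum}. We fix $\lambda_0$, independently of $T$ and $\lambda$, so that this is less than $c_1T/10$.
\item The radii above $\lambda_1$ contribute at most $CN_0T/\lambda_1$, by \eqref{eq:sub} and (A2). We fix $\lambda_1$ so that this is less than $c_1T/10$.
\item Take $T=e^{-2k}$. For large $k$, all radii in $]\lambda_0,\lambda_1]$ belong to the class $(T,4k/3)$. By \eqref{eq:class} and \eqref{eq:sum}, we can fix $k$ so that they contribute less than $c_1T/10$.
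\item The radii below $\lambda$ contribute at most $N_0\int_Fu^A_\lambda$, which tends to $0$ with $\lambda$ because $w_A=0$ on $F$.
\end{itemize}
This contradicts \eqref{eq:time}.
\end{proof}

\section{Converse of the mean value property}\label{sec:conv}
\subsection{Descent to smaller scales}
The \emph{cost} of a point $p\in A$, with parameters $(\varepsilon,\vartheta)$, is
\[
\E_p\sum\Big(\varepsilon^{-1}1_{\text{fail}}+\frac r\vartheta1_{r\ge\vartheta}\Big),
\]
the sum being over the steps of the $A$-walk from $p$ which begin within time $10\vartheta^2$. We call $p$ \emph{$(\varepsilon,\vartheta)$-cheap} if its cost is at most $1/2$. The same terms apply to points of $B$.

\begin{lemma}\label{lem:zoom}
Under (A1)--(A3), there is a compact set $F\subset V$ with the following property. For every small $\vartheta$, and all large $j$ in the subsequence, some $Q(z,\vartheta)$ with $z\in F$ contains an $(\varepsilon_j,\vartheta)$-cheap point of $A_j$ and one of $B_j$.
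\end{lemma}
\begin{proof}
By Proposition \ref{prop:limit}, we can choose $F$ with $\int_F\min(w_A,w_B)>0$. Fix $c<1$ such that balls of radius at most $c\vartheta$ have diameter less than $\vartheta/2$ for $\|\cdot\|$. For either walk, let $b_j$ be the mean time spent in $F$ during counted steps of radius at most $c\vartheta$ which do not end at a cheap point of its own set.

Failing steps contribute $o(1)$ to $b_j$. For the others, bound the indicator that the endpoint is not cheap by twice its cost, and use the Markov property. On any path, the steps of radius at most $c\vartheta$ which end within time $10\vartheta^2$ before a given step last at most $11\vartheta^2$ in total. Hence, for small $\vartheta$, (A2) gives
\[
\limsup_jb_j\le22\Big(C\vartheta+\int_{\vartheta\le r\le1}\frac\vartheta r\,r^2\dd\mu\Big).
\]
This tends to $0$ with $\vartheta$, by dominated convergence.

Partition $F$ into finitely many cells of diameter less than $\vartheta/2$. If the conclusion fails for $j$, then in each cell all the time spent in small steps by one of the two walks contributes to its $b_j$. If this happens for infinitely many $j$, then $\int_F\min(w_A,w_B)\le\limsup_j(b_j^A+b_j^B)$. This is false for small $\vartheta$.
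\end{proof}

An \emph{$\varepsilon$-separation} consists of an open set $\Omega\supset\overline{Q}(0,1/\varepsilon)$, a radius function, and disjoint Borel sets $A,B$ which both have an $(\varepsilon,1)$-cheap point in $Q(0,1)$.

\begin{proposition}\label{prop:nosep}
There is $\varepsilon_0\in\,]0,1[$ for which no $\varepsilon_0$-separation exists.
\end{proposition}
\begin{proof}
Suppose the contrary and let $\varepsilon_j\to0$. For an $\varepsilon_j$-separation, let $\varrho$ be the infimum of the radius on $\overline Q(0,1/\varepsilon_j)$. Then $0<\varrho<1$, because a cheap point has radius less than $1$. For each $j$, choose a separation whose $\varrho$ exceeds half of the supremum over all $\varepsilon_j$-separations.

Start the two walks at the cheap points and take $(t_0,t_1,t_2)=(2,4,8)$. Along a subsequence (A1) and (A2) hold, and $V=\{t<8\}$. With probability at least $1/2-o(1)$, a given walk has renewals in $]2,3]$ and in $]5,6]$ without failing. The occupation density after the latter renewal has a limit which is at most $u^+$. In $\{6<t<8\}$ this limit is a nonzero nonnegative solution of $Hu=0$, so it is positive. Thus (A3) holds.

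Apply Lemma \ref{lem:zoom} with some $\vartheta\le1/2$. For large $j$ we have $\overline Q(z,\vartheta/\varepsilon_j)\subset\overline Q(0,1/\varepsilon_j)$. The parabolic dilation which maps $Q(z,\vartheta)$ onto $Q(0,1)$ then produces an $\varepsilon_j$-separation whose $\varrho$ is at least doubled. This contradicts our choice.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm:walk}]
\emph{Step 1. Reduction to a zero-one law.} Let $X_n$ now denote the space-time renewals. The bounded martingale $h(X_n)$ has a limit $\xi$, and $h(p)=\E_p\xi$. Up to a constant, $h$ is an integral over $a$ of the invariant functions $\mathbb P_p(\xi>a)$. We may therefore assume that $\xi$ takes its values in $\{0,1\}$.

Let $S$ be the exit time from a circular cylinder, relatively compact in $\Omega$, which contains $p$. Let $Y$ be the walk carried by the same path $Z$ and started afresh at time $S$. We shall prove that $\lim h(X_n)=\lim h(Y_n)$ a.s. Then $h(p)=\E_ph(Z_S)$ throughout the cylinder, so that $h$ is a reverse temperature.

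\emph{Step 2. Blow-up.} Suppose that the two limits are $1$ and $0$ with positive probability; the other case is symmetric. Put $A=\{h>1/2\}$ and $B=\{h<1/2\}$. The conditional expectation of either limit, given the past at time $s<\zeta$, depends only on $Z_s$ and on the current ball. It converges to that limit as $s\uparrow\zeta$.

Choose one path in our event on which this convergence and Lemma \ref{lem:good} hold. We obtain deterministic states $(z_j,\beta_j,\gamma_j)$ from which the expected limits tend to $1$ and $0$. Start a new Brownian motion at $z_j$, carrying the two walks, in the middle of the steps $\beta_j$ and $\gamma_j$. By the maximal inequality, the probabilities of failure tend to $0$.

Rescale so that $z_j=0$ and $r^*(0)=1$. By Lemma \ref{lem:good}, the two initial radii are at most $K_0$, and $\Omega_j^c$ has a point in $\overline Q(0,K_0)$ with time at least $1/K_0$. Take $t_2=1/(2K_0)$. No cylinder contains that point, so a step beginning at $p$ with $0\le t_p<t_2$ has $r\le C(1+|x_p|)$. When $r\ge1$, the duration truncated at $1$ has a mean bounded below. Hence $\E\sum r1_{r\ge1}\le C\,\E\sup_{s\le t_2}(1+|W_s|)$. So (A2) holds for a suitable sequence $\varepsilon_j\to0$, and (A1) holds for any $t_0>0$.

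\emph{Step 3. Verification of (A3).} Apply Lemma \ref{lem:force} four times, to $X$, $Y$, $X$ and $Y$. We find $c>0$, independent of $j$, such that the following holds with probability at least $c$. These walks have renewals at times $c\le s_1<s_2<s_3<s_4\le t_2/2$ with gaps at least $c$, and $Z_{s_4}$ lies in a fixed bounded set and satisfies $r^*(Z_{s_4})\ge c$.

Take $t_0=c/2$. By the pigeonhole principle, along a subsequence we can fix $t_1$ and a small open box $U\subset\{t<t_2\}$ such that, with probability bounded below, $s_2<t_1<s_3-c/3$ and a fixed neighbourhood of $\overline U$ lies in the cylinder of $(Z_{s_4},c)$. Then $U\subset V$. The mean time spent in $U$ on this event, before leaving that cylinder, is bounded below. Apart from failures, this time is covered for both walks by counted steps which begin after $t_1+c/3$. So $u_A^+$ and $u_B^+$ dominate a common nonzero function on $U$, which is (A3).

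\emph{Step 4. Conclusion.} In Lemma \ref{lem:zoom}, take $\vartheta$ so small that the sets $\overline Q(z,\vartheta/\varepsilon_0)$, $z\in F$, lie in a compact subset of $V$. For large $j$ they lie in $\Omega_j$, and $\varepsilon_j\le\varepsilon_0$. Rescaling yields an $\varepsilon_0$-separation, which contradicts Proposition \ref{prop:nosep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After time reversal, $\Omega\subset\{t<0\}$. Let $\eta>0$. By continuity, the radius $r$ given at a point $p$ remains admissible at all $q$ near $p$, and satisfies
\[
|\sigma_{(q,r)}(h)-h(q)|\le\eta\,\E[R]\,r^2 .
\]
A locally finite refinement of these neighbourhoods gives a radius function for which this inequality holds everywhere. The right side is $\eta$ times the mean duration of the step. So $h(X_n)+\eta t_{X_n}$ is a bounded submartingale and $h(X_n)-\eta t_{X_n}$ is a bounded supermartingale.

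The function $h_\eta(p)=\E_p\lim h(X_n)$ is therefore well defined and satisfies $|h_\eta(p)-h(p)|\le\eta|t_p|$. It is bounded, Borel and invariant, so it is a reverse temperature by Theorem \ref{thm:walk}. The same is true of the locally uniform limit $h$.
\end{proof}

\section{A counterexample in dimension one}\label{sec:one}
For $d=1$, Brownian motion can hit a given position during a null set of times. The heat spheres with such apexes fill only a null set, and this leaves room for two walks.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We work in $\{t<0\}$ with reversed time.

\emph{Step 1. Two families of balls.} A ball whose apex has time $t\in[-1,0[$ is \emph{even} if $r^2\in[|t|/16,|t|/4]$ is an integer power of $4$. It is \emph{odd} if $r^2$ is twice such a number. Put $\epsilon(t)=|t|^{1/10}/100$ and define $\kappa>0$ by $\E(1-R/16)^{1/10}=1-5\kappa$. Balls of both kinds satisfy
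\begin{equation}\label{eq:gain}
\sigma_\beta(\epsilon)\le(1-5\kappa)\,\epsilon(t).
\end{equation}

The \emph{body} of such a ball is the part of its boundary of age at least $c|t|^{1/4}r^2$. Since $\mathbb P(R<s)\le Cs^{2/5}$, we can fix a small $c$ such that the body has $\sigma_\beta$-measure at least $1-\kappa\epsilon(t)$. The speed from the apex to a point of the body is at most $C|t|^{-3/4}$. So, for large $C_1$, the bounded region
\[
G=\{-3/4<t<0,\ |x|<C_1(1-|t|^{1/4})\}
\]
contains the bodies of all these balls with apex in $G$.

A set is \emph{$n$-thin} if its $\sigma_\beta$-measure is less than $2^{-n-1}\kappa\,\epsilon(t_p)$ for every ball $\beta=(p,r)$ whose parity is opposite to that of $n$. The balls of a given parity whose closures meet a compact subset of $G$ form a compact family. By upper semicontinuity, an $n$-thin compact subset of $G$ has an $n$-thin neighbourhood.

\emph{Step 2. Traps.} Let $\mathsf C\subset[1/2,1]$ be a copy of the middle-thirds Cantor set, and let $m$ be its natural measure. Since $\log2/\log3>1/2$, we have $\iint|s-s'|^{-1/2}\dd m\dd m<\infty$. The second moment method, applied to $\eta^{-1}\int1_{\{|x+\sqrt2W_s|<\eta\}}\dd m(s)$, shows that $Z$ started at $(0,x)$ hits $\mathsf C\times\{0\}$ with a probability bounded below for $x\in[0,1]$. By the Markov property and scaling, the hitting time of
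\[
L_\lambda=\lambda^2(\mathsf C+\mathbb Z)\times\lambda\mathbb Z
\]
tends to $0$ in probability as $\lambda\to0$, uniformly in the starting point.

Let $L$ be a compact subset of $L_\lambda\cap G$. The bodies of one parity with apex in $L$ are contained in the translates of finitely many heat spheres by a null set of times. Their union is null for every $\sigma_\beta$ of the other parity. Indeed, apart from four points, a heat sphere consists of analytic graphs $t=\varphi(x)$. By analytic continuation, heat spheres of different radii share no arc. So the difference of two of the functions $\varphi$ involved is analytic and not constant, and it pulls null sets back to null sets.

\emph{Step 3. Induction.} Let $p_0=(-1/2,0)$, let $\beta_0$ be the ball with apex $p_0$ and $r^2=1/10$, and enlarge $C_1$ so that $\overline{\beta_0}\subset G$. Set $F_0=\{p_0\}$. Let $F_1\subset\partial\beta_0\setminus\{p_0\}$ be compact, with $\sigma_{\beta_0}(F_1)\ge9/10$.

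Given an $n$-thin compact set $F_n\subset G$, choose an $n$-thin open neighbourhood $U_n\Subset G$ of it, with $U_0\cap F_1=\emptyset$. Put
\[
F_n'=F_n\setminus\bigcup_{m<n,\ m-n\text{ odd}}U_m .
\]
Choose an open neighbourhood $U_n'\Subset U_n$ of $F_n'$ which is disjoint from the sets $U_m'$ for the same indices $m$.

Let $S_n$ be the exit time from $U_n'$ and $\eta_n=\kappa\min_{F_n}\epsilon$. By Step 2, there is a compact set $L\subset L_\lambda\cap U_n'$ which is hit before $S_n$ with probability greater than $1-\eta_n$, from every point of $F_n'$. Take a smooth function $k_n\ge0$, positive on $L$ and supported in a small neighbourhood of $L$ inside $U_n'$. Let $F_{n+2}$ be the union of the bodies of the parity of $n$ with apex in the support of $k_n$. This set is compact, and by Steps 1 and 2 it is $(n+2)$-thin if the neighbourhood is small enough. Multiplying $k_n$ by a large constant, we get by continuity and compactness
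\begin{equation}\label{eq:kill}
\E_q\exp\Big(-\int_0^{S_n}k_n(Z_s)\dd s\Big)\le\eta_n,\qquad q\in F_n' .
\end{equation}

Let $a_n$ be the infimum of the times in $U_n$. Taking $U_{n+2}$ close to $F_{n+2}$ ensures that $a_{n+2}\ge a_n+c|a_n|^{5/4}/32$. So the family $(U_n)$ is locally finite in $\{t<0\}$. The sums $k_+$ and $k_-$ of the $k_n$ over even and odd $n$ are therefore smooth.

\emph{Step 4. The function.} Consider the equation
\[
\partial_th+\partial_x^2h=-k_+\,(1-\epsilon-h)^++k_-\,(h-\epsilon)^+ .
\]
The solution with terminal value $1/2$ at time $-1/i$ takes values in $[0,1]$, by comparison. By interior estimates, a subsequence converges as $i\to\infty$ to a classical solution $h$ in $\{t<0\}$.

Let $n$ be even and $q\in F_n'$. In $U_n'$ we have $k_-=0$. So in $U_n'\cap\{t\ge t_q\}$ the function $v=(1-\epsilon(t_q)-h)^+$ satisfies $\partial_tv+\partial_x^2v\ge k_nv$. The Feynman--Kac formula and \eqref{eq:kill} give $1-h(q)\le(1+\kappa)\epsilon(t_q)$. In the same way, $h\le(1+\kappa)\epsilon$ on $F_n'$ for odd $n$. In particular $h(p_0)>1/2>\sigma_{\beta_0}(h)$, so $h$ is not a reverse temperature.

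\emph{Step 5. The mean value property.} Let $p=(t,x)$. Suppose first that $p$ lies in the support of some $k_n$ with $n$ even, and that $h(p)\le1-\epsilon(t)$. An even ball $\beta$ with apex $p$ satisfies $\sigma_\beta(F_{n+2}')\ge1-2\kappa\epsilon(t)$. By \eqref{eq:gain},
\[
\sigma_\beta(1-h)\le\big((1+\kappa)(1-5\kappa)+2\kappa\big)\epsilon(t)<\epsilon(t),
\]
so that $\sigma_\beta(h)\ge h(p)$. In every other case the term containing $k_+$ vanishes near $p$. Then $\partial_th+\partial_x^2h\ge0$ near $p$, and all small balls satisfy $\sigma_\beta(h)\ge h(p)$.

By symmetry, either an odd ball with apex in $G$ or all small balls satisfy the reverse inequality. The mean is continuous in the radius, so equality holds for an intermediate radius. Finally, the even and odd balls that we used lie in a bounded set and end strictly before time $0$. After a parabolic dilation and a translation in space, they are admissible in $]-T,0[\times I$.
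\end{proof}

\appendix
\section{Technical results}
If the cylinder of $\beta=(p,r)$ lies in $\Omega$, then at every point $q$ of this cylinder
\begin{equation}\label{eq:rstar}
r^*(q)\ge r^*_\beta(q):=\min\big\{(t_p+r^2-t_q)^{1/2},\ r-|x_q-x_p|/c_0\big\}.
\end{equation}
On $\overline\beta$, the function $r^*_\beta$ vanishes only on the equator and at the last point.

\begin{lemma}\label{lem:good}
There is a constant $K_0$ with the following property. For two walks carried by the same path, there are a.s.\ times tending to $\zeta$ at which the position $z$ satisfies:
\begin{enumerate}
\item[(i)] both current radii are at most $K_0r^*(z)$;
\item[(ii)] some $b\notin\Omega$ satisfies $\|b-z\|\le K_0r^*(z)$ and $t_b\ge t_z+r^*(z)^2/K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a step $\beta=(p,r)$ \emph{tight} if $\Omega^c$ meets $[t_p+r^2/4,t_p+2r^2]\times\overline B(x_p,2c_0r)$. If $\beta$ is not tight, then $r^*\ge cr$ throughout $\beta$; for ages below $r^2/4$ this follows from \eqref{eq:rstar}. If $\beta$ is tight, then $r^*\le3r$ at the apex and at all ages below $r^2/4$. So for large $K_0$, only tight steps can violate (i), and the apex of a tight step satisfies (ii).

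\emph{Step 1. Infinitely many tight steps.} A tight step $\gamma$ of one walk is a \emph{child} of the current step $\beta$ of the other walk if $\beta$ violates (i) at the apex of $\gamma$. Let $D=\{q\in\beta:r^*_\beta(q)<3r_\beta/K_0\}$. With a fixed probability $c$, a child lasts at least $r_\gamma^2/8$. In that case either $\beta$ ends during the child, which happens at most once, or the child contributes at least $1/72$ to $\int1_D(Z_s)r^*_\beta(Z_s)^{-2}\dd s$. Given the past at the beginning of $\beta$, we get
\[
c\,\E[\text{number of children}]\le72\int_Dg_\beta\,(r^*_\beta)^{-2}+\mathbb P(Z\text{ visits $D$ during }\beta).
\]

The right side is scale invariant, so let $r_\beta=1$. Near the last point, $g_\beta(r^*_\beta)^{-2}$ is bounded. Near the equator, at age $s$ and distance $y$ from $\partial\beta$, it is at most $Cy/(y+(s-1/e)^2)^2$, which is integrable. Moreover $\sigma_\beta$ charges neither the equator nor the last point. So the right side tends to $0$ as $K_0\to\infty$, and we may assume that the conditional mean number of children is at most $1/2$.

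Every step then has a.s.\ finitely many descendants. If there are infinitely many tight steps, infinitely many of them have no parent. Their apexes satisfy (i) and (ii).

\emph{Step 2. Finitely many tight steps.} In this case (i) eventually holds at all times. It is enough to show that, after any stopping time less than $\zeta$, the path a.s.\ visits a point satisfying (ii).

From a point $z$, run $Z$ until the time $r^*(z)^2/K_0$ has elapsed or the displacement reaches $c_0r^*(z)/2$, and repeat. By \eqref{eq:rstar}, each run at worst halves $r^*$. If $z$ violates (ii), $K_0$ is large and the time limit is reached first, then $r^*$ is multiplied by at least $8$. So, for large $K_0$, the mean of $1/r^*$ is at least halved by each run from a point violating (ii). But $r^*$ is bounded along the path, because $\Omega$ is bounded above in time. The probability that the first $n$ runs all start from such points therefore tends to $0$.
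\end{proof}

\begin{lemma}\label{lem:force}
Consider the rescaled walks of Step 2 in the proof of Theorem \ref{thm:walk}. Given $c\in\,]0,1[$ and $N$, there is $c'>0$, independent of $j$, with the following property. Suppose that the path has stayed in $Q(0,N)$ and is at a point $q$ with $r^*(q)\ge c$ and $t_q+c^2<t_2$. Then, with probability at least $c'$, a prescribed walk has a renewal $q'$ with $c'\le t_{q'}-t_q\le c^2$ and $r^*(q')\ge c'$, before the path leaves $Q(0,1/c')$.
\end{lemma}
\begin{proof}
With probability bounded below, the path stays within $c_0c/2$ of $x_q$ for the time $c^2/2$. It reaches a point $q_1$ with $r^*(q_1)\ge c/2$. The current ball $\beta$ of the prescribed walk has a radius bounded by a constant $N'$.

Choose an interval $I\subset[t_{q_1},t_{q_1}+c^2/16]$ of length $c^2/200$, at distance at least $c^2/200$ from the time of the equator of $\beta$ and from that of its last point. With probability bounded below, the free Brownian motion stays within $c_0c/8$ of $x_{q_1}$ until $I$ begins, and then moves by more than $2c_0N'$ during $I$. It has then left $\beta$. If the exit occurs before $I$, then $r^*\ge c/4$ at the exit point. If it occurs during $I$, then $r^*_\beta$ is bounded below at the exit point, and \eqref{eq:rstar} applies.
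\end{proof}

\end{document}
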